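# A sharp stability criterion and a third destabilization mechanism for fronts in a class of bi-stable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary fronts of a class of singularly perturbed bi-stable reaction-diffusion systems introduced by Doelman, Iron and Nishiura. According to their main theorem, the regular front loses its stability either in a saddle-node bifurcation or through the essential spectrum. We show that this alternative is incomplete: a Hopf bifurcation may come first, while the background states are still stable. We prove the corrected trichotomy and locate the Hopf bifurcation by means of the first zero of the derivative of the Airy function. The trichotomy rests on a stability criterion for regular and singular fronts alike. It is uniform in the bifurcation parameter, and it is necessary and sufficient outside a window of optimal width $O(\sqrt\varepsilon)$. We also determine when an eigenvalue precedes the essential spectrum as the background states become oscillatory.

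## 1. Introduction

This paper is concerned with the system

$$U_t=\varepsilon^2U_{xx}+(1+V-U^2)U,\qquad \tau V_t=V_{xx}+F(U,V),\tag{1.1}$$

$$F(U,V)=(1+V-U^2)H(U^2,V)+G(V),$$

on the real line. Here $0<\varepsilon\ll1$, $\tau>0$, the functions $H$ and $G$ are smooth, and $G(0)=0$. We put $G_1=G'(0)<0$ and $H_0=H(1,0)$.

Doelman, Iron and Nishiura [7] constructed fronts that connect $(-1,0)$ to $(1,0)$. In such a front, $U$ jumps on the fast scale $\xi=x/\varepsilon$ while $V$ stays near a *level* $v_0$. Away from the jump, $U^2\approx1+V$ and $V$ relaxes slowly to $0$. In the regular case $G_1=O(1)$ there is one front, with $v_0=O(\varepsilon)$. In the super-slow case $G=-\varepsilon^2\gamma V$ there may be several, with $v_0=O(1)$.

The main result of [7] is its Theorem 4.10 (we refer to the arXiv version throughout). It assumes $H_0<2\tau$ and follows the regular front as $G_1\uparrow0$. It asserts that the front remains stable either up to a saddle-node bifurcation (type D) or up to $G_1=0$ (type E). The stability of the other fronts is left open for general $H$ [7, Remark 4.11]. So is the nature of the destabilization at $H_0+G_1=2\tau$ [7, Section 5.2].

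We will see that the decisive quantity is

$$\tau_*=\max_{v\text{ between }0\text{ and }v_0}\ \frac{H(1+v,v)+G'(v)}{2(1+v)}.\tag{1.2}$$

The inequality $\tau>\tau_*$ says that the Jacobian of the kinetics has negative trace along the entire slow part of the front, and not only at infinity. If $\tau\ge\tau_*+C\sqrt\varepsilon$, there is at most one unstable eigenvalue, and the sign of a derivative in the existence problem decides exactly whether it is present. If $\tau\le\tau_*-C\sqrt\varepsilon$, the front is unstable (Theorem 4.2). This result needs no relation between $H_0$ and $\tau$, allows nonlinear $G$, and is uniform from $G_1=O(1)$ all the way to $G_1=0$.

We then resolve the remaining window in two cases. Theorem 4.3 treats the regular front and answers the question of [7, Section 5.2] for generic nonlinearities. Theorem 4.4 treats super-slow fronts for which the maximum in (1.2) is attained at $v_0$. These have a Hopf bifurcation at a distance of exact order $\sqrt\varepsilon$ below $\tau_*$, so the width of the window cannot be reduced.

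As a consequence, the regular front has three generic fates instead of two (Theorem 4.5). Theorem 4.10 of [7] fails as stated, for type D as well as for type E (Section 5.1). Its proof excludes non-real eigenvalues by an argument that requires $\tau-H(1+V,V)/(2(1+V))$ to keep its sign along the front. The assumption $H_0<2\tau$ controls this sign only at infinity.

The closest later work that we know of is [6]. It treats patterns without a fast jump, through a scalar eigenvalue problem with the same rational dependence on $\lambda$ as ours, and finds that there may be several unstable eigenvalues. The study [2] of planar interfaces takes one-dimensional stability as a hypothesis.

Several of our tools are borrowed. The slow-fast factorization of the Evans function goes back to [1] and is the method of [7]. Its exact form by a Riccati transformation is due to [5], building on [3]. The expansion near the tip of the essential spectrum is a weak coupling argument as in [13, 11]. Our limit problem at the Hopf bifurcation is the spectral problem of a wave equation with indefinite, unbounded damping; see [8, 9] for such equations, and [4] for Airy thresholds of slowly varying flows.

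Section 2 constructs the fronts with estimates that are uniform in $G_1$. Section 3 reduces the stability problem to a scalar equation. Section 4 contains the main results, and Section 5 gives examples and lists what remains open.

## 2. The existence problem

We write $G=-k^2g(V)$, with $g(0)=0$, $g'(0)=1$ and $0<k\le k_0$, so that $G_1=-k^2$. We take $\tau$ in a compact interval $[\tau_0,\tau_1]\subset(0,\infty)$. We fix a compact interval $K\subset(-1,\infty)$, with $0$ in its interior, such that $\int_0^vg>0$ for $v\in K\setminus\{0\}$. For linear $G$ this is no restriction on $K$.

Unless stated otherwise, the constants $c,C>0$, the $O$-terms and the required smallness of $\varepsilon$ depend only on $H,g,K,k_0,\tau_0,\tau_1$. In particular they do not depend on $k$. On functions of space, a prime denotes $d/d\xi$.

Define $u_0(\xi;v)=\sqrt{1+v}\,\tanh(\sqrt{(1+v)/2}\;\xi)$ and

$$\Psi(v)=\operatorname{sgn}(v)\Big(2\int_0^vg\Big)^{1/2},\qquad J(v)=\int_0^\infty(1+v-u_0^2)H(u_0^2,v)\,d\xi .$$

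Let $\nu=\min(1,\varepsilon/k)$. We call $v_0\in K$ *admissible* if $|v_0|\le C_0\nu$. Here $C_0$ is so large that every $v\in K$ with $k|\Psi(v)|\le2\varepsilon(1+\max_K|J|)$ is admissible.

For admissible $v_0$, let $w=\tanh(\sqrt{(1+v_0)/2}\;\xi)$, and let $S(x)$ solve $S_x=-k\Psi(S)$, $S(0)=v_0$. Then $|\partial_x^nS|\le C\nu k^ne^{-kx}$ for $n\le2$, and in particular $|S_x|\le C\varepsilon$. The function $\phi=\partial_{v_0}S$ satisfies

$$\phi_{xx}=k^2g'(S)\phi,\qquad\phi(0)=1,\qquad\phi_x(0)=-k\Psi'(v_0),\qquad ce^{-kx}\le\phi\le Ce^{-kx}.$$

Reduction of order shows that the Dirichlet Green's function $\mathcal G$ of $\partial_x^2-k^2g'(S)$ on $x>0$ obeys

$$|\mathcal G(x,t)|\le C\min(t,k^{-1})e^{-k|x-t|},\qquad|\mathcal G_x(x,t)|\le C\big(\mathbf 1_{t>x}+\min(kt,1)\big)e^{-k|x-t|}.\tag{2.1}$$

### 2.1. The fast field

Let $\Omega=\{\operatorname{Re}\lambda>-\lambda_0,\ |\lambda|<\lambda_1\}$, with $\lambda_0=\frac14\min_K(1+v)$ and $\lambda_1$ a large constant. All estimates on $\Omega$ below hold on a fixed larger set as well, so Cauchy's inequalities may be applied to them.

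**Lemma 2.1.** *There is $\eta>0$ with $1-w\le Ce^{-3\eta\xi}$ and the following property. Let $\chi=(1+S)(1-3w^2)+O(\varepsilon)$ be real, $\lambda\in\Omega$ and $f$ bounded. Then $y''+(\chi-\lambda)y=f$ has a unique bounded solution on $\xi\ge0$ with prescribed $y(0)$, and*

$$|y(\xi)|+|y'(\xi)|\le C|y(0)|e^{-3\eta\xi}+C\int_0^\infty e^{-3\eta|\xi-t|}|f(t)|\,dt .$$

*Proof.* On $H^1_0(0,\infty)$ the Pöschl–Teller operator $-\partial_\xi^2-(1+v_0)(1-3w^2)$ is bounded below by $\frac32(1+v_0)$. We have $S=v_0+O(\varepsilon)$ for $\xi\le2/\varepsilon$, and $-\chi\ge1+S$ for $\xi\ge1/\varepsilon$. A partition of unity therefore gives $-\partial_\xi^2-\chi\ge\min_K(1+v)-O(\varepsilon)$ on $H_0^1$.

For small $\eta$, the form of $-\partial_\xi^2-\chi+\lambda$ remains coercive after conjugation by $e^{3\eta|\xi-t|}$. This bounds the weighted Green's function in $H^1$, and hence pointwise. Its derivative is bounded by means of the equation. The boundary value is removed by a cutoff. ∎

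### 2.2. The fronts

We use the weights

$$\theta=e^{-\eta\xi}+\varepsilon\nu k^2e^{-kx/2},\qquad\theta_1=e^{-\eta\xi}+\varepsilon\nu k\,e^{-kx/2}.$$

They satisfy $\theta_1^2\le C\theta\le C'\theta_1$ and $\int_0^\infty\theta_1\,d\xi\le C$. Both are preserved by the solution operator of Lemma 2.1.

**Theorem 2.2.** *For admissible $v_0$, system (1.1) has a stationary solution on $x\ge0$ with $(U,V)(0)=(0,v_0)$ and $(U,V)(\infty)=(1,0)$, which depends smoothly on $(v_0,k)$. With $\rho=\sqrt{1+V}$ and $Z=1+V-U^2$,*

$$|V-S|\le C\varepsilon\nu e^{-kx/2},\quad|V_x|\le C(\varepsilon e^{-\eta\xi}+\nu ke^{-kx/2}),\quad|U-\rho w|\le C\varepsilon\theta,\tag{2.2}$$

$$|U'|+|V'|\le C\theta_1,\qquad|Z|+|U''|+|V''|+|U'''|+|V'''|\le C\theta.\tag{2.3}$$

*Moreover,*

$$B(v_0,k):=-V_x(0)=k\Psi(v_0)-\varepsilon J(v_0)+O(\varepsilon^2),\tag{2.4}$$

*and the error bound survives up to two applications of $\nu\partial_{v_0}$ and $k\partial_k$.*

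*Proof.* Put $V=S+\tilde v$ and $U=\rho w+\tilde u$, with $\tilde u(0)=\tilde v(0)=0$. The equations become

$$\tilde u''+(1+S)(1-3w^2)\tilde u=-r-(1-3w^2)\tilde v\tilde u+3\rho w\tilde u^2+\tilde u^3,$$

$$\tilde v_{xx}-k^2g'(S)\tilde v=-ZH+k^2\big(g(S+\tilde v)-g(S)-g'(S)\tilde v\big),$$

where

$$r=\rho''w+2\rho'w'+\rho(V-v_0)(1-w^2)w,\qquad Z=\rho^2(1-w^2)-2\rho w\tilde u-\tilde u^2 .$$

Let $\|\tilde u\|=\sup|\tilde u|/\theta$. Let $\|\tilde v\|$ be the least $n$ for which

$$|\tilde v|\le n\varepsilon\nu e^{-kx/2},\qquad|\tilde v_x|\le n\varepsilon(e^{-\eta\xi}+\nu ke^{-kx/2}),\qquad|\tilde v_{xx}|\le n\theta .$$

By (2.1), a right-hand side bounded by $\theta$ in the second equation produces a solution of norm at most $C$.

For bounded $\|\tilde v\|$ we have $|V_x|\le C\varepsilon$, $|V-v_0|\le C\varepsilon^2\xi$ and $|V_{xx}|+V_x^2\le C\theta/\varepsilon$. Hence $|r|\le C\varepsilon\theta$.

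On a set $\{\|\tilde v\|\le n,\ \|\tilde u\|\le n'\varepsilon\}$, the first right-hand side has size and Lipschitz constant $O(\varepsilon)$ in the $\theta$-norm. The second has size $C+O(\varepsilon)$, with $C$ independent of $n$ and $n'$. Its Lipschitz constant is $O(\varepsilon)$ in $\tilde v$ and $O(1)$ in $\tilde u$. For suitable $n,n'$, inverting the left-hand sides therefore gives a contraction of this set in the norm $\|\tilde v\|+\varepsilon^{-1/2}\|\tilde u\|$.

This proves (2.2). Lemma 2.1 also gives $\tilde u'=O(\varepsilon\theta)$, so $|Z|+|Z'|\le C\theta$. Now (2.3) follows from $U''=-ZU$ and $V''=-\varepsilon^2F$.

Multiplying the second equation by $\phi$ and integrating gives $\tilde v_x(0)=\int_0^\infty\phi\,(ZH+O(\varepsilon\theta))\,dx$. Since $\phi=1+O(kx)$ and $ZH=(1+v_0-u_0^2)H(u_0^2,v_0)+O(\varepsilon\theta)$, we obtain (2.4).

Finally, freeze the weights at a given value of $k$. The contraction then depends smoothly on $(v_0,k)$. Applied to $S$, $\phi$ and $1-w$, the operators $\nu\partial_{v_0}$ and $k\partial_k$ produce only polynomial factors in $kx$ and $\xi$. These are absorbed by the gaps between $e^{-kx}$ and $e^{-kx/2}$, and between $e^{-3\eta\xi}$ and $e^{-\eta\xi}$. Hence the differentiated equations obey the same bounds. ∎

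If $B(v_0,k)=0$, we extend $U$ as an odd and $V$ as an even function, and call the result the *front with level* $v_0$. These are the orbits with one fast jump constructed in [7, Section 2], where the condition $B=0$ appears at leading order as $\sqrt\gamma\,v_0=J(v_0)$. We will need the derivative

$$D:=\partial_{v_0}B=k\Psi'(v_0)-\varepsilon J'(v_0)+O(\varepsilon^2+\varepsilon k)=k+O(\varepsilon).\tag{2.5}$$

For $k\ge C\varepsilon$, we have $D>0$ on the admissible interval and $B$ changes sign on it. So there is then exactly one front.

## 3. The stability of fronts

With $\chi=1+V-3U^2$, the eigenvalue problem of a front is

$$u''+(\chi-\lambda)u=-Uv,\qquad v''=\varepsilon^2\big[(\tau\lambda-F_V)v-F_Uu\big].\tag{3.1}$$

We call the front *stable* if its spectrum in $\{\operatorname{Re}\lambda\ge0\}$ consists of the simple eigenvalue $0$. This implies nonlinear asymptotic stability with phase shift [10, Section 5.4]. The linearization is a nonpositive self-adjoint operator plus a uniformly bounded one. For large $\lambda_1$, its spectrum in the closed right half-plane therefore lies in $\Omega$.

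### 3.1. The essential spectrum

The essential spectrum $\sigma_{\rm ess}$ is given by

$$(\lambda+2+\varepsilon^2l^2)(\tau\lambda+l^2+k^2-H_0)+2H_0=0,\qquad l\in\mathbb R .$$

The product of the two roots is positive, and their sum is largest at $l=0$. Put $\tau_e=(H_0-k^2)/2$. Then $\sigma_{\rm ess}$ lies in the open left half-plane if $\tau>\tau_e$, and meets the open right half-plane if $\tau<\tau_e$. It does not meet $[0,\infty)$ if $\tau\ge\tau_e$. This agrees with [7, Section 3.1].

### 3.2. Reduction to a scalar equation

Define $\kappa=(k^2+|\lambda|)^{1/2}$ and

$$a(v)=2(1+v),\qquad p(v)=\frac{H(1+v,v)}{a(v)},\qquad q(v,\lambda)=k^2g'(v)+\lambda\Big(\tau-\frac{p(v)a(v)}{a(v)+\lambda}\Big).$$

**Lemma 3.1.** *For $\lambda\in\Omega$, system (3.1) on $\xi\ge0$ has a two-dimensional space of solutions with $u(0)=0$ that corresponds bijectively to the solutions of*

$$\ddot z=W(s,\lambda)z,\qquad W=q(S(s),\lambda)+\Delta(s,\lambda),\qquad s\ge0.\tag{3.2}$$

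*Here the dot is $d/ds$, $s=x+O(\varepsilon^3)$, $v=(1+O(\varepsilon^2))z$, $|u|\le C(|v|+|v'|)$, and*

$$v(0)=\zeta_0z(0),\qquad v_x(0)=\zeta_0^{-1}\big(\dot z(0)+bz(0)\big).\tag{3.3}$$

*The numbers $\zeta_0=1+O(\varepsilon^2)$ and $b=O(\varepsilon)$ are real and independent of $\lambda$ and $\tau$. The function $\Delta$ is analytic in $\lambda$ and in complex $\tau$, it is real when both are real, and*

$$|\Delta(s,0)|\le C\varepsilon k^2,\qquad|\partial_\lambda\Delta|\le C(\varepsilon+e^{-\eta s/\varepsilon}).\tag{3.4}$$

*As $s\to\infty$, $W$ converges exponentially to a limit $W_\infty=(1+O(\varepsilon^2))q(0,\lambda)$. If $\lambda\notin\sigma_{\rm ess}$, then $W_\infty\notin(-\infty,0]$.*

*Proof.* We look for solutions of the form $u=\alpha v+\beta v'$, with $\alpha(0)=\beta(0)=0$. The second equation of (3.1) becomes

$$v''=\varepsilon^2(Qv+Rv'),\qquad Q=\tau\lambda-F_V-F_U\alpha,\qquad R=-F_U\beta .$$

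The first equation then holds for every such $v$, provided that

$$\begin{aligned}\alpha''+(\chi-\lambda)\alpha&=-U-\varepsilon^2\big[(\alpha+2\beta')Q+\beta(Q'+\varepsilon^2RQ)\big],\\ \beta''+(\chi-\lambda)\beta&=-2\alpha'-\varepsilon^2\big[(\alpha+2\beta')R+\beta(Q+R'+\varepsilon^2R^2)\big].\end{aligned}\tag{3.5}$$

This system is triangular up to $O(\varepsilon^2)$. By Lemma 2.1 and contraction, it has a solution that is bounded in $C^1$ and analytic in $(\lambda,\tau)$.

Differentiating (3.5) gives a linear system for $(\alpha',\beta')$ with the same triangular part and bounded data at $0$. By (2.3), its forcing is $O(\theta_1)$. Hence the first and second derivatives of $\alpha$ and $\beta$ are $O(\theta_1)$. A second differentiation gives a forcing of size $O(\theta+\theta_1^2)=O(\theta)$. Hence the second and third derivatives are $O(\theta)$.

The bracket in the second line of (3.5) equals $\beta\varphi$, with $\varphi=O(1)$ and $\varphi'=O(\theta_1)$. For $\xi\ge C$ we have $|\lambda-\chi|\ge c$, and so $\beta=(\beta''+2\alpha')/(\lambda-\chi-\varepsilon^2\varphi)$. Consequently, for all $\xi\ge0$,

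$$|\beta|+|R|\le C\theta_1,\qquad|\beta'|+|R'|\le C\theta .$$

Up to errors $O(\theta)$, we have $U=\rho$, $\chi=-a(V)$, $F_U=-2\rho\,pa$ and $F_V=pa-k^2g'$. The first line of (3.5) thus gives $(\lambda+a)\alpha=\rho+\varepsilon^2\alpha Q+O(\theta)$. Inserting this into $Q$ yields

$$Q=q(V,\lambda)+O(\varepsilon^2|Q|+\theta)=q(V,\lambda)+O(\varepsilon^2\kappa^2+\theta).\tag{3.6}$$

Since $Q'=O(\theta_1)$, $Q$ has a limit $W_\infty$, and

$$|Q-W_\infty|\le C(e^{-\eta\xi}+\nu e^{-kx/2}).\tag{3.7}$$

The functions $(\alpha(\infty),1)\exp(\pm\sqrt{W_\infty}\,x)$ solve the limiting form of (3.1). So $W_\infty\le0$ implies $\lambda\in\sigma_{\rm ess}$.

Next put $v=y\exp(\frac12\varepsilon^2\int_0^\xi R)$. The factor is $1+O(\varepsilon^2)$. Since $R(0)=0$, it does not change the Cauchy data at $0$. We obtain

$$y_{xx}=\tilde Qy,\qquad\tilde Q=Q-\tfrac12R'+\tfrac14\varepsilon^2R^2.\tag{3.8}$$

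By (3.6) and (2.2), $\tilde\Delta=\tilde Q-q(S,\lambda)$ is $O(\varepsilon\kappa^2+e^{-\eta\xi})$. Cauchy's inequality gives $\partial_\lambda\tilde\Delta=O(\varepsilon+e^{-\eta\xi})$. At $\lambda=0$, the function $\tilde\Delta$ is real and independent of $\tau$. We split it there as $m+O(\varepsilon k^2)$, with $m$ real, continuous and $O(e^{-\eta\xi})$.

Let $\zeta_{xx}=m\zeta$ with $\zeta(\infty)=1$. Then $\zeta=1+O(\varepsilon^2e^{-\eta\xi})$ and $\zeta_x=O(\varepsilon)$. Put $y=\zeta z$ and $s=\int_0^x\zeta^{-2}$. This gives (3.2)–(3.4), with $W=\zeta^4(\tilde Q-m)$, $\zeta_0=\zeta(0)$ and $b=\zeta(0)\zeta_x(0)$. ∎

For $\lambda\notin\sigma_{\rm ess}$, let $z$ denote the decaying solution of (3.2). It is unique up to a factor and can be chosen locally analytic in $\lambda$. From now on $\|\cdot\|$ is the norm of $L^2(ds)$, and $p,a,g'$ are evaluated at $S(s)$ unless an argument is shown.

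Since $|W|\le C\kappa^2$, interpolation and (3.4) give

$$\sup|z|\le C\kappa^{1/2}\|z\|,\quad|\dot z(0)|\le C\kappa^{3/2}\|z\|,\quad\int\sup_\Omega|\partial_\lambda\Delta|\,|z|^2\le C\varepsilon\|z\|^2.\tag{3.9}$$

Multiplying (3.2) by $\bar z$ gives the identity

$$A[z]+\lambda I\|z\|^2+\int\Delta|z|^2=-\dot z(0)\overline{z(0)},\tag{3.10}$$

where

$$A[z]=\int|\dot z|^2+k^2g'|z|^2,\qquad I=\|z\|^{-2}\int\Big(\tau-\frac{pa}{a+\lambda}\Big)|z|^2,\qquad\int|\Delta||z|^2\le C\varepsilon\kappa^2\|z\|^2 .$$

We write $N(\lambda)=-\dot z(0)/z(0)$ whenever $z(0)\ne0$.

**Lemma 3.2.** *For all $f\in H^1(0,\infty)$,*

$$A[f]\ge ck^2\|f\|^2-Ck|f(0)|^2.\tag{3.11}$$

*At $\lambda=0$ the decaying solution is $z_0=\phi+O(\varepsilon e^{-ks/2})$, with $z_0(0)=1$. It has no zeros, and $N(0)-b=\zeta_0^2D$.*

*Proof.* On $H_0^1$ the form $A$ is nonnegative, because $\phi>0$. By (2.1) and Schur's test, the associated operator has an inverse of norm at most $Ck^{-2}$. So $A\ge ck^2$ on $H^1_0$. For general $f$, we have $A[f]=A[f-f(0)\phi]+k\Psi'(v_0)|f(0)|^2$, and (3.11) follows.

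The expansion of $z_0$ follows from (2.1) and (3.4) by contraction in the weight $e^{-ks/2}$. If $z_0(s_1)=0$, then $f=z_0\mathbf 1_{s>s_1}$ has $A[f]\le C\varepsilon k^2\|f\|^2$, contrary to (3.11).

Finally, $\partial_{v_0}(U,V)$ is a decaying solution of (3.1) at $\lambda=0$, with $u(0)=0$, $v(0)=1$ and $v_x(0)=-D$. The decaying solutions form a plane, on which $u(0)$ does not vanish identically, since $U'(0)\ne0$. So this solution is a multiple of the one that corresponds to $z_0$. Now apply (3.3). ∎

### 3.3. The Evans function

The Evans function is the Wronskian of analytic bases of the solutions that decay at $-\infty$ and at $+\infty$. To the right of $\sigma_{\rm ess}$, its zeros are the eigenvalues, and their orders are the algebraic multiplicities [1].

**Lemma 3.3.** *On $\Omega\setminus\sigma_{\rm ess}$ the Evans function equals $\lambda\,\mathcal E_1(\lambda)\mathcal E_2(\lambda)$, up to a nonvanishing factor. Here*

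$$\mathcal E_1=\dot z(0)+bz(0),$$

*and $\mathcal E_2$ is analytic. At every zero of $\mathcal E_2$ with $\operatorname{Re}\lambda\ge0$,*

$$|z(0)|\le C\varepsilon^2\kappa^{1/2}\|z\|.\tag{3.12}$$

*Proof.* Let $(u_s,v_s)$ be the solution of (3.1) that corresponds to $z$. We obtain a second decaying solution $(u_f,v_f)$, with $u_f(0)=1$, by integrating the $v$-equation twice from $+\infty$ and solving the $u$-equation with Lemma 2.1. This is a contraction in the weight $e^{-\eta\xi}$. It gives $u_f=O(e^{-\eta\xi})$ and $v_f=O(\varepsilon^2e^{-\eta\xi})$, analytically on $\Omega$.

The reflection $(u,v)(\xi)\mapsto(-u,v)(-\xi)$ yields the solutions that decay at $-\infty$. The Wronskian at $\xi=0$ is therefore a constant times the product of the determinants of $(u,v')(0)$ and of $(u',v)(0)$ on our basis.

The first determinant is $v_s'(0)=\varepsilon\zeta_0^{-1}\mathcal E_1$. Since $u_s'(0)=\alpha'(0)v_s(0)+\beta'(0)v_s'(0)$, the second is

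$$\mathcal T=T_1(\lambda)z(0)+T_2(\lambda)\dot z(0),\qquad T_1=u_f'(0)+O(\varepsilon^2),\qquad T_2=-\varepsilon\zeta_0^{-1}\beta'(0)v_f(0).\tag{3.13}$$

The coefficients $T_1$ and $T_2=O(\varepsilon^3)$ are analytic on $\Omega$.

We have $\chi=(1+v_0)(1-3w^2)+O(\varepsilon+\varepsilon^2\xi)$. With the error omitted, the decaying solution of $\psi''+(\chi-\lambda)\psi=0$ is

$$\psi=e^{-P\sqrt{(1+v_0)/2}\,\xi}\,(3w^2+3Pw+P^2-1),\qquad P=\sqrt{4+2\lambda/(1+v_0)} .$$

Green's identity gives $T_1=T_0+O(\varepsilon)$, where

$$T_0=\frac{\psi'(0)}{\psi(0)}=-\sqrt{\frac{1+v_0}2}\;\frac{P(P^2-4)}{P^2-1}.$$

In particular $T_0(0)=0$ and $|T_0(\lambda)/\lambda|\ge c$.

At $\lambda=0$ the translation mode has the form $(U',V')=U'(0)(u_f,v_f)+c_s(u_s,v_s)$, where we take $z=z_0$. It satisfies $u'(0)=v(0)=0$. Hence $\mathcal T(0)=0$, that is, $T_1(0)=N(0)T_2(0)$.

At $x=1/k$, both $V'$ and $v_f$ are $O(\varepsilon k)$, while $v_s\ge c$. So $c_s=O(\varepsilon k)$. Evaluating at $\xi=0$ gives $v_f(0)=O(\varepsilon k)$, and therefore $T_2(0)=O(\varepsilon^2k)$.

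We now put $\mathcal E_2=\mathcal T/\lambda$ and write

$$\mathcal T=(T_1(\lambda)-T_1(0))z(0)+(T_2(\lambda)-T_2(0))\dot z(0)+T_2(0)\big(\dot z(0)+N(0)z(0)\big).$$

The last bracket equals $-\int(W(s,\lambda)-W(s,0))zz_0\,ds=O(|\lambda|k^{-1/2}\|z\|)$. Cauchy's inequalities and (3.9) give

$$\mathcal E_2=\big(T_0(\lambda)/\lambda+O(\varepsilon)\big)z(0)+O(\varepsilon^2\kappa^{1/2}\|z\|).$$

By continuity this also holds at $\lambda=0$. It implies (3.12). ∎

By (3.9), the right-hand side of (3.10) is $O(\varepsilon^2\kappa^2\|z\|^2)$ at a zero of $\mathcal E_2$. At a zero of $\mathcal E_1$ it is the real number $b|z(0)|^2=O(\varepsilon\kappa\|z\|^2)$.

## 4. Slow-fast eigenvalues and bifurcations

We say that the spectrum is *standard* in a subset of the closed right half-plane if it consists there of

- the simple eigenvalue $0$, when $D>0$;
- the double eigenvalue $0$, when $D=0$;
- the simple eigenvalue $0$ and one simple positive eigenvalue, when $D<0$.

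### 4.1. The stability criterion

Let $p_+=\max(p,0)$.

**Lemma 4.1.** *Fix $r>0$. Let $k\le\sqrt\varepsilon$, $\tau>\tau_e$ and $r\sqrt\varepsilon\le\lambda_2\le\lambda_1$. Suppose that*

$$\int(\tau-p_+)|z|^2\ge\sqrt\varepsilon\,\|z\|^2\tag{4.1}$$

*for all $\lambda$ in the half-disc $\{\operatorname{Re}\lambda\ge0,\ |\lambda|<\lambda_2\}$. Then, for small $\varepsilon$, the spectrum in this half-disc is standard.*

*Proof.* The numbers $\operatorname{Re}\frac a{a+\lambda}$ and $\frac{a^2}{|a+\lambda|^2}$ lie in $[0,1]$. In particular $\operatorname{Re}I\ge\sqrt\varepsilon$.

Suppose that (3.12) holds. By (3.10) and (3.11), there is a real $t\ge ck^2$ with $t+\lambda I=O(\varepsilon\kappa^2)$. Since $I$ is bounded, this forces $|\lambda|\ge c\kappa^2$. Dividing by $\lambda$ and taking real parts gives $\operatorname{Re}I\le C\varepsilon$, a contradiction. Hence $\mathcal E_2\ne0$ and $z(0)\ne0$, so that $\mathcal E_1=z(0)(b-N)$.

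At a zero of $\mathcal E_1$, the imaginary part of (3.10) reads

$$\operatorname{Im}\lambda\,\Big[\int\Big(\tau-\frac{pa^2}{|a+\lambda|^2}\Big)|z|^2+O(\varepsilon)\|z\|^2\Big]=0 .$$

The bracket is positive, so $\lambda$ is real. For real $\lambda$, the Wronskian identity and (3.9) give

$$\frac{dN}{d\lambda}=\frac1{z(0)^2}\int\Big(\tau-\frac{pa^2}{(a+\lambda)^2}+\partial_\lambda\Delta\Big)z^2\ge\frac{c\sqrt\varepsilon}{\kappa}.$$

Thus $N$ is strictly increasing, and it gains at least $c(r)\varepsilon^{3/4}$ on $[0,r\sqrt\varepsilon/2]$. By Lemma 3.2 and (2.5), $N(0)-b=\zeta_0^2D\ge-C\varepsilon$. So $N-b$ has no zero if $D>0$. It has exactly one, simple, zero if $D\le0$, and this zero is $0$ precisely when $D=0$. ∎

**Theorem 4.2.** *There is a constant $C_1$ such that the following holds for all small $\varepsilon$, all $k\in(0,k_0]$, all $\tau\in[\tau_0,\tau_1]$ and every front with level in $K$.*

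**(i)** *If $\tau\ge\tau_*+C_1\sqrt\varepsilon$, the spectrum in $\{\operatorname{Re}\lambda\ge0\}$ is standard. In particular, the front is stable if and only if $D>0$.*

**(ii)** *If $\tau\le\tau_*-C_1\sqrt\varepsilon$, there is spectrum in $\{\operatorname{Re}\lambda>0\}$. If in addition $\tau\ge\tau_e$, there are at least $c(\tau_*-\tau)^2/\varepsilon$ positive eigenvalues.*

*Proof.* From (1.2), $\tau_e\le\tau_*\le\tau_e+C\nu$ and $\tau_*=\max p+O(k^2)$, where the maximum is taken between $0$ and $v_0$.

**(i)** If $k\le\sqrt\varepsilon$, then $\tau-p_+\ge\sqrt\varepsilon$ pointwise, and Lemma 4.1 applies with $\lambda_2=\lambda_1$.

Let $k\ge\sqrt\varepsilon$. Then $\nu\le\sqrt\varepsilon$, and $D>0$ by (2.5). Suppose that $\mathcal E_1\mathcal E_2$ vanishes at some $\lambda$ with $\operatorname{Re}\lambda\ge0$. We have $q(S,\lambda)=q(0,\lambda)+O(\nu\kappa^2)$ and $\varepsilon\kappa\le\nu\kappa^2$. With $t=k^2+\|\dot z\|^2/\|z\|^2$, identity (3.10) becomes

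$$t+\lambda\Big(\tau-\frac{H_0}{2+\lambda}\Big)=O(\nu\kappa^2).\tag{4.2}$$

This forces $|\lambda|\ge c\kappa^2$. Multiplying by $(2+\lambda)/\lambda$ and taking real parts, we get

$$(t-k^2)+2t\operatorname{Re}\frac1\lambda+\tau\operatorname{Re}\lambda+2(\tau-\tau_e)=O(\nu).\tag{4.3}$$

All terms on the left are nonnegative, and the last is at least $2C_1\sqrt\varepsilon$. This is impossible for large $C_1$.

**(ii)** For $\tau<\tau_e$, see Section 3.1. Let $\tau\ge\tau_e$ and $\delta=\tau_*-\tau$. Then $\delta\le C\nu$, so $k^2\le C\varepsilon^2/\delta^2\le C\delta^2/C_1^4$.

For large $C_1$ it follows that $p(S)\ge\tau+\frac34\delta$ at some point. Since $|S_x|\le C\varepsilon$, we have $p(S)\ge\tau+\frac12\delta$ on an interval of length $c\delta/\varepsilon$ in $\{s\ge1\}$. Take $\lambda=c_1\delta$, with $c_1$ small. On that interval,

$$W\le Ck^2+\lambda\big(-\tfrac12\delta+C\lambda+C\varepsilon\big)\le-c\delta^2 .$$

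By Sturm comparison, $z$ has at least $c\delta^2/\varepsilon-1$ zeros. At $\lambda=0$ it has none.

We have $W_\infty>0$ for all $\lambda\in[0,c_1\delta]$, so the Prüfer angle of $z$, normalized at infinity, is continuous in $\lambda$. Its value at $s=0$ therefore passes at least $c\delta^2/\varepsilon-3$ times, modulo $\pi$, through the angle that corresponds to $\mathcal E_1=0$. As $\delta^2/\varepsilon\ge C_1^2$, the claim follows. ∎

### 4.2. The regular case

We now fix $k$, with $\tau_e\in(\tau_0,\tau_1)$. The front is unique, and its level is $v_0=\varepsilon J(0)/k+O(\varepsilon^2)$. At $\tau=\tau_e$ the essential spectrum touches the imaginary axis at $\pm i\omega_e$, where $\omega_e=k\sqrt{2/\tau_e}$.

Write $u_0=u_0(\xi;0)$, and let $\alpha_0$ be the bounded solution of

$$\alpha_0''+(1-3u_0^2-i\omega_e)\alpha_0=-u_0,\qquad\alpha_0(0)=0 .$$

Define

$$\Theta=\int_0^\infty\big(F_V(u_0,0)+F_U(u_0,0)\alpha_0-i\tau_e\omega_e\big)\,d\xi-\frac{J(0)}{k^2}\,\partial_vq(0,i\omega_e),\qquad\Xi=\operatorname{Re}\Big[\Theta^2\Big(1-\frac{2i}{\omega_e}\Big)\Big].$$

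**Theorem 4.3.** *Let $\varepsilon$ be small, depending also on $k$.*

**(i)** *If $\operatorname{Re}\Theta<0$ or $\Xi<0$, the front is stable for all $\tau\in(\tau_e,\tau_1]$.*

**(ii)** *If $\operatorname{Re}\Theta>0$ and $\Xi>0$, there is $\tau_H=\tau_e+\frac12\varepsilon^2(\Xi+o(1))$ such that the front is stable exactly for $\tau>\tau_H$. At $\tau_H$ a simple pair of eigenvalues near $\pm i\omega_e$ crosses the imaginary axis transversally.*

*Proof.* Let $\tau>\tau_e$. Here $\nu=O(\varepsilon)$. By (4.2) and (4.3), a zero of $\mathcal E_1\mathcal E_2$ with $\operatorname{Re}\lambda\ge0$ requires $\tau-\tau_e=O(\varepsilon)$ and $q(0,\lambda)=O(\varepsilon)$. Since

$$q(0,\lambda)=\frac{\tau\lambda^2+2(\tau-\tau_e)\lambda+2k^2}{2+\lambda},$$

it suffices to study $\lambda$ near $i\omega_e$.

There $W_\infty$ vanishes at the simple root $\lambda_+(\tau)$ of $q(0,\cdot)$, which has $\operatorname{Re}\lambda_+=-(\tau-\tau_e)/\tau$. Moreover, $1/\partial_\lambda W_\infty=(1-2i/\omega_e)/(2\tau_e)+o(1)$. We use $\Lambda$, with $\Lambda^2=W_\infty$, as the spectral parameter.

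Equation (3.8) has a solution $y=e^{-\Lambda x}f$, determined by

$$f(x)=1+\int_x^\infty\frac{1-e^{-2\Lambda(t-x)}}{2\Lambda}(\tilde Q-W_\infty)f\,dt .$$

By (3.7), $f=1+O(\varepsilon)$, and $f$ is analytic for $(\Lambda,\tau)$ in a fixed complex neighborhood of $(0,\tau_e)$. The solution $y$ decays precisely when $\operatorname{Re}\Lambda>0$. As $y(0)=1+O(\varepsilon)$, formula (3.13) shows that $\mathcal E_2\ne0$.

The function $y_x(0)=-\Lambda f(0)-\int_0^\infty e^{-2\Lambda t}(\tilde Q-W_\infty)f\,dt$ has exactly one small zero. Because $\int_0^\infty R'\,d\xi=0$, this zero is

$$\Lambda_\varepsilon=-\int_0^\infty(Q-W_\infty)\,dx+O(\varepsilon^2).$$

We write $Q-W_\infty$ as $q(V,\lambda)-q(0,\lambda)$ plus a remainder. The first part contributes $\partial_vq(0,\lambda)\,v_0/k+O(\varepsilon^2)$ to the integral. By (3.6) and (3.7), the remainder is bounded by $Ce^{-\eta\xi}+C\min(\varepsilon^2,\varepsilon e^{-kx/2})$. On bounded $\xi$-intervals, $\alpha\to\alpha_0$. Hence $\Lambda_\varepsilon=\varepsilon(\Theta+o(1))$ for $\tau-\tau_e=O(\varepsilon)$.

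The corresponding value $\lambda_\varepsilon$ is an eigenvalue if and only if $\operatorname{Re}\Lambda_\varepsilon>0$. It satisfies

$$\operatorname{Re}\lambda_\varepsilon=-\frac{\tau-\tau_e}\tau+\frac{\varepsilon^2(\Xi+o(1))}{2\tau_e},\qquad\partial_\tau\lambda_\varepsilon=\partial_\tau\lambda_++O(\varepsilon^2).$$

Both statements follow. ∎

Both cases occur when $J(0)\ne0$, because $g''(0)$ enters $\Theta$ only through the real term $-J(0)g''(0)$.

### 4.3. The super-slow case

The zeros of $\operatorname{Ai}$ and $\operatorname{Ai}'$ are simple and negative. The one closest to the origin is the zero $-j_1=-1.0187\ldots$ of $\operatorname{Ai}'$ [12, Section 9.9]. We put

$$\omega_0=(j_1/2)^{3/4}\approx0.603,\qquad\ell=k\,p'(v_0)\Psi(v_0),\qquad M=\frac{p(v_0)}{a(v_0)},\qquad\delta_0=\ell^{1/2}M^{1/4}.$$

**Theorem 4.4.** *Let $\bar v$ be an interior point of $K$ with $\bar v\,p'(\bar v)>0$ and $p(\bar v)\in(\tau_0,\tau_1)$. Assume that the maximum of $p$ between $0$ and $\bar v$ is attained only at $\bar v$. Consider fronts with $v_0$ near $\bar v$ and $k/\varepsilon$ in a compact subset of $(0,\infty)$, so that $\delta_0$ is of exact order $\sqrt\varepsilon$. For small $\varepsilon$ there is a number*

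$$\tau_H=p(v_0)-(\sqrt3\,\omega_0+o(1))\,\delta_0,\tag{4.4}$$

*which depends continuously on the front and has the following properties.*

**(i)** *For $\tau>\tau_H$ the spectrum in $\{\operatorname{Re}\lambda\ge0\}$ is standard.*

**(ii)** *At $\tau=\tau_H$ there is in addition exactly one pair of eigenvalues, $\pm i(\omega_0+o(1))\delta_0/M$. They are simple and cross the imaginary axis transversally.*

**(iii)** *For $\tau<\tau_H$ there is spectrum in $\{\operatorname{Re}\lambda>0\}$.*

*Thus the front is stable if and only if $\tau>\tau_H$ and $D>0$.*

*Proof.* Constants may now depend on $\bar v$ and on the compact set. Since $\tau_*=p(v_0)+O(\varepsilon^2)$, Theorem 4.2 lets us assume $|\tau-p(v_0)|\le C_2\sqrt\varepsilon$, with $C_2$ large. Then $\tau>\tau_e$. The hypotheses give

$$p(v_0)-p_+(S(s))\ge c\min(1,\varepsilon s).\tag{4.5}$$

*Step 1: small $\lambda$.* Let $Y=Y_0/\sqrt\varepsilon$ with $Y_0\ge1$, and let $|\lambda|<r\sqrt\varepsilon$ with $r\le1$. On $[0,2Y]$ we have $|W|\le C\varepsilon^2+C|\lambda|(Y_0\sqrt\varepsilon+e^{-\eta s/\varepsilon})$. Hence $Y\int_0^{2Y}|W|\le CrY_0^3+o(1)$.

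If $rY_0^3$ is small, $z$ is close to an affine function on $[0,2Y]$, relative to its maximum there. Therefore $\int_Y^{2Y}|z|^2\ge c_0\int_0^Y|z|^2$, with an absolute constant $c_0$. By (4.5), the left-hand side of (4.1) is at least $(cY_0-C_2)\sqrt\varepsilon\|z\|^2$.

We choose first $Y_0$ large and then $r$ small. Lemma 4.1 shows that the spectrum is standard for $|\lambda|<r\sqrt\varepsilon$.

*Step 2: a priori bounds.* Let $\lambda$ be a zero of $\mathcal E_1\mathcal E_2$ with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge r\sqrt\varepsilon$. The real numbers $A[z]$ and $A[z]-b|z(0)|^2$ are at least $-C\varepsilon^2\|z\|^2$, because $|z(0)|^2\le2\|z\|\|\dot z\|$. Dividing (3.10) by $\lambda$, we get $\operatorname{Re}I\le C\varepsilon$.

On the other hand, $c\le\operatorname{Re}\frac a{a+\lambda}\le1-c(\operatorname{Re}\lambda+|\lambda|^2)$. With (4.5), this gives

$$\operatorname{Re}\Big(\tau-\frac{pa}{a+\lambda}\Big)\ge-C_2\sqrt\varepsilon+c(\operatorname{Re}\lambda+|\lambda|^2)+c\min(1,\varepsilon s).$$

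Consequently,

$$\operatorname{Re}\lambda+|\lambda|^2\le C\sqrt\varepsilon,\qquad\int\min(1,\varepsilon s)|z|^2\le C\sqrt\varepsilon\,\|z\|^2.\tag{4.6}$$

*Step 3: the limit problem.* We rescale by

$$s=LX,\quad L=\frac{\delta_0}\ell,\quad\tau=p(v_0)-\delta_0d,\quad\lambda=\frac{\delta_0}M\mu,\quad\hat\mu=\mu\Big(1+\frac\lambda{a(v_0)}\Big)^{-1/2}.$$

Consider a sequence of zeros as in Step 2, with $\varepsilon\to0$. We may assume that $d$ converges. By (3.4) and (4.6), equation (3.2) becomes

$$z_{XX}=\hat\mu\,(\hat\mu+X-d+\varrho)z,\qquad\varrho\to0\ \text{ in }L^1_{\rm loc}.\tag{4.7}$$

Moreover, $\operatorname{Re}\hat\mu$ is bounded, since $|\hat\mu-\mu|\le C|\lambda|^2/\sqrt\varepsilon$.

Normalize $\int|z|^2dX=1$. By (4.6), half of this mass lies in a fixed bounded interval. For zeros of $\mathcal E_1$ we have $z_X(0)=O(\sqrt\varepsilon)z(0)$. For zeros of $\mathcal E_2$ we have $z(0)\to0$, by (3.12).

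Suppose that $|\mu|\to\infty$. The functions $z_\pm=z\pm z_X/\hat\mu$ satisfy

$$\partial_Xz_\pm=\pm\hat\mu z_\pm\pm\tfrac12(X-d+\varrho)(z_++z_-).$$

Let $n=|z_+(0)|+|z_-(0)|$. We factor out the diagonal part, apply Gronwall's inequality, and integrate the oscillating cross terms by parts. This gives, locally uniformly in $X$,

$$z_\pm=(z_\pm(0)+o(n))\exp\big(\pm(\hat\mu X+\tfrac14X^2-\tfrac12dX)\big).$$

On bounded intervals it follows that $\int|z|^2=\frac14\int(|z_+|^2+|z_-|^2)+o(n^2)$. So $n$ is bounded above and below. As the total mass is $1$, the growth of $e^{X^2/4}$ forces $z_+(0)\to0$. But either boundary condition gives $|z_+(0)|-|z_-(0)|\to0$. Thus $n\to0$, a contradiction.

Hence $\mu$ is bounded. Along a subsequence, $z$ converges to a nonzero $L^2$ solution of $z_{XX}=\mu(\mu+X-d)z$, with $\mu\ne0$. This is a multiple of $\operatorname{Ai}(\mu^{1/3}(X+\mu-d))$, where we take the principal root. The boundary condition gives

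$$d=\mu+j\mu^{-1/3}.\tag{4.8}$$

Here $-j$ is a zero of $\operatorname{Ai}'$ in the case of $\mathcal E_1$, and a zero of $\operatorname{Ai}$ in the case of $\mathcal E_2$.

*Step 4: the roots of (4.8).* For $d\le0$ there is no root with $\operatorname{Re}\mu\ge0$. For bounded $d$, such roots stay away from $0$ and $\infty$. A root $\mu=\pm i\omega$ requires $\omega=(j/2)^{3/4}$ and $d=\sqrt3\,\omega$. At $\mu=i\omega$,

$$\frac{\partial\mu}{\partial d}=\Big(1-\frac23e^{-2\pi i/3}\Big)^{-1}=\frac{12-3\sqrt3\,i}{19}.$$

Put $d_H=\sqrt3\,\omega_0$, and consider all $j$ together. For $d<d_H$ there is no root in the closed right half-plane. For $d=d_H$ there is only the pair $\pm i\omega_0$, with $j=j_1$. For every $d>d_H$ there is a root with $j=j_1$ and $\operatorname{Re}\mu>0$.

*Step 5: persistence.* Let $(\mu,d)$ range over a small complex neighborhood of a root $(\mu_0,d_0)$ with $j=j_1$ and $\operatorname{Re}\mu_0\ge0$. For $X\ge1$ we have $L^2W=\mu[(p(v_0)-p(S))/\delta_0+O(1)]$. By (4.5), there is an $X_0$ such that $\operatorname{Re}(e^{-i\vartheta}L^2W)\ge1$ for $X\ge X_0$, where $\vartheta=\frac12\arg\mu_0$. Integration by parts gives

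$$\int_{X_0}^\infty|z_X|^2+|z|^2\le C|z(X_0)z_X(X_0)| .$$

So every limit of suitably normalized decaying solutions lies in $L^2$, and is a multiple of the Airy solution. With $X_0$ large and $z(X_0)=1$, it follows that

$$L\,\mathcal E_1\to\frac{\mu^{1/3}\operatorname{Ai}'(\mu^{1/3}(\mu-d))}{\operatorname{Ai}(\mu^{1/3}(X_0+\mu-d))}.$$

The convergence is locally uniform in $(\mu,d)$, and hence holds with derivatives.

By Hurwitz's theorem, $\mathcal E_1$ has exactly one zero $\mu_\varepsilon(d)$ near $i\omega_0$ for $d$ near $d_H$. It is simple, and $\partial_d\operatorname{Re}\mu_\varepsilon$ is close to $12/19$. Its real part thus vanishes at a unique $d_\varepsilon=d_H+o(1)$. This defines $\tau_H$, which depends continuously on the front.

Steps 1, 3 and 4 now prove (i) and (ii). For (iii), we use $\mu_\varepsilon(d)$ when $d$ is near $d_H$. For larger $d$ we apply Hurwitz's theorem at an unstable root from Step 4. ∎

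### 4.4. The fate of the regular front

Assume that $J(0)\ne0$ and $H_0<2\tau$, with $\tau\in(\tau_0,\tau_1)$ fixed. The *regular front* is the continuation, for decreasing $k$, of the unique front at $k=k_0$. Put $\Gamma=J/\Psi$. By (2.4), the level satisfies $k/\varepsilon\approx\Gamma(v_0)$.

Let $v$ move away from $0$ in the direction of $\operatorname{sgn}J(0)$. Let $v_c$ be the first point at which one of the three functions

$$\Gamma',\qquad\Gamma,\qquad\tau-p$$

vanishes.

**Theorem 4.5.** *Suppose that $v_c$ is an interior point of $K$, that only one of the three functions vanishes there, and that this zero is simple. For small $\varepsilon$ there is $k_c\ge0$ such that the regular front exists and is stable for all $k\in(k_c,k_0]$. Moreover:*

**Type D.** *If $\Gamma'(v_c)=0$, then $k_c=\varepsilon\Gamma(v_c)+O(\varepsilon^2)$. At $k_c$ the eigenvalue $0$ is double. The front merges there, in a saddle-node bifurcation, with a front that has exactly one unstable eigenvalue.*

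**Type E.** *If $\Gamma(v_c)=0$, then $k_c=0$. The front is stable for every $G_1\in[-k_0^2,0)$, and the essential spectrum reaches the origin at $G_1=0$.*

**Type H.** *If $p(v_c)=\tau$, then $k_c=\varepsilon\Gamma(v_H)+O(\varepsilon^2)$, where the level at $k_c$ is*

$$v_H=v_c+(\sqrt3\,\omega_0+o(1))\frac{\delta_0}{p'(v_c)} .$$

*At $k_c$ there is a simple pair of eigenvalues $\pm i(\omega_0+o(1))\delta_0/M$, while the background states are stable. The front is unstable once its level has passed $v_H$ by any fixed multiple of $\sqrt\varepsilon$.*

*If none of the three functions vanishes in $K$, the regular front is stable as long as its level stays in $K$.*

*Proof.* For $k\ge C\varepsilon$, the front is unique and $D>0$ (Section 2.2). For $k\le C\varepsilon$, the function $B/\varepsilon$ is $O(\varepsilon)$-close to $(k/\varepsilon)\Psi-J$, in $C^2$ with respect to $(v_0,\log k)$. On the zero set of the latter function, its $v$-derivative is $-\Psi\Gamma'$, which is positive before $v_c$.

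By the implicit function theorem, the branch continues with $D>0$ until its level is near $v_c$. Up to that point $\tau-\tau_*\ge c$, because $\tau_*\le\max p+C\varepsilon$. So Theorem 4.2(i) gives stability.

In type D the limiting zero set has a nondegenerate fold, which persists under $C^2$-small perturbations. At the fold, $D$ changes sign. Theorem 4.2(i) gives the statements on the spectrum.

In type E we have $-\Psi\Gamma'>0$ and $\tau>p$ up to and including $v_c$. The estimates (2.4) and (2.5) and Theorem 4.2 are uniform as $k\downarrow0$. So the branch continues, with $D>0$, and is stable for all $k>0$.

In type H the branch continues past $v_c$ with $D>0$, and Theorem 4.4 applies with $\bar v=v_c$. Let $k_c$ be the largest $k$ at which $\tau_H=\tau$. The formula for $v_H$ follows from (4.4). The instability beyond $v_H$ follows from Theorems 4.4(iii) and 4.2(ii).

The last statement follows from the first two paragraphs of this proof. ∎

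## 5. Examples and discussion

### 5.1. Two counterexamples

In both examples $G=-\varepsilon^2\gamma V$ and $H_0=1<2\tau$, so the hypotheses of [7, Theorem 4.10] hold.

First let $H=U^4$ and $\tau=\frac34$. Then

$$p=\frac{1+v}2,\qquad\Gamma=\frac{\sqrt2}5\,\frac{(1+v)^{5/2}}v .$$

The branch has a fold at $v=\frac23$, $\gamma=\frac{125}{54}$, so it is of type D in the sense of [7]. However, $p=\tau$ already at $v_c=\frac12$. The front loses its stability at $\gamma=\frac{243}{100}+O(\sqrt\varepsilon)$, through a pair of imaginary eigenvalues. For each fixed $\gamma\in(\frac{125}{54},\frac{243}{100})$ it has at least $c(\gamma)/\varepsilon$ positive eigenvalues, by Theorem 4.2(ii).

Next let $H=(1-V^2)(1+2V)$ and $\tau=\frac59$. Then

$$p=\frac{(1-v)(1+2v)}2,\qquad\Gamma=\frac{\sqrt2\,(1+v)^{3/2}(1-v)(1+2v)}v .$$

On $(0,1)$,

$$\frac{\Gamma'}\Gamma=\frac3{2(1+v)}-\frac1{1-v}-\frac1{v(1+2v)}<0 .$$

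So the branch reaches $\gamma=0$ without a fold, and is of type E in the sense of [7]. However, $p=\tau$ at $v_c=\frac16$, and the front is of type H.

The examples treated in [7] are $H=H_0U^2$ and $H\equiv H_0$. For these, $H_0<2\tau$ does imply $p<\tau$ along the regular branch, so type H cannot occur.

### 5.2. Hopf bifurcations

The critical eigenvalues in Theorems 4.3(ii) and 4.4 are zeros of $\mathcal E_1$, so their eigenfunctions have $u$ odd and $v$ even. Solutions with $U$ odd and $V$ even form an invariant subspace, which does not contain the translation mode. If $D\ne0$, the spectral hypotheses of the Hopf bifurcation theorem hold in this subspace, with $\tau$ as the parameter. We have not determined the direction of the bifurcation.

### 5.3. Open cases

Inside the window $|\tau-\tau_*|<C_1\sqrt\varepsilon$, we have found the exact threshold only under the hypotheses of Theorems 4.3 and 4.4. We have not done so for $\varepsilon\ll k\ll1$, nor for super-slow fronts on which $p$ attains its maximum away from $v_0$. The generic destabilizations of Theorem 4.5 do not involve these cases.

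All results concern levels in a compact set $K$. If the level of a branch tends to $-1$ or to $\infty$ as $\gamma\to0$, they cover every fixed $\gamma>0$, but not the limit $\gamma\to0$ at fixed $\varepsilon$. For nonlinear $G$, we have considered only fronts with monotone slow parts.

## References

[1] J. Alexander, R. A. Gardner and C. K. R. T. Jones, A topological invariant arising in the stability analysis of travelling waves, *J. Reine Angew. Math.* 410 (1990), 167–212.

[2] P. Carter, A. Doelman, K. Lilly, E. Obermayer and S. Rao, Criteria for the (in)stability of planar interfaces in singularly perturbed 2-component reaction-diffusion equations, arXiv:2207.05128.

[3] K. W. Chang, Singular perturbations of a general boundary value problem, *SIAM J. Math. Anal.* 3 (1972), 520–526.

[4] J.-M. Chomaz, P. Huerre and L. G. Redekopp, Bifurcations to local and global modes in spatially developing flows, *Phys. Rev. Lett.* 60 (1988), 25–28.

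[5] B. de Rijk, A. Doelman and J. Rademacher, Spectra and stability of spatially periodic pulse patterns: Evans function factorization via Riccati transformation, arXiv:1502.01503.

[6] A. Doelman, Slow localized patterns in singularly perturbed 2-component reaction-diffusion equations, arXiv:2105.12957.

[7] A. Doelman, D. Iron and Y. Nishiura, Destabilization of fronts in a class of bi-stable systems, arXiv:math/0212231; *SIAM J. Math. Anal.* 35 (2004), 1420–1450.

[8] P. Freitas and D. Krejčiřík, Instability results for the damped wave equation in unbounded domains, arXiv:math/0406041.

[9] P. Freitas, P. Siegl and C. Tretter, The damped wave equation with unbounded damping, arXiv:1802.07026.

[10] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[11] T. Kapitula and B. Sandstede, Edge bifurcations for near integrable systems via Evans function techniques, *SIAM J. Math. Anal.* 33 (2002), 1117–1143.

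[12] F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.

[13] B. Simon, The bound state of weakly coupled Schrödinger operators in one and two dimensions, *Ann. Physics* 97 (1976), 279–288.
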